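\documentclass[a4paper,USenglish]{lipics-v2021}

\newcommand{\bwt}{\textsf{bwt}}
\newcommand{\lab}{\lambda}
\newcommand{\eps}{\varepsilon}

\title{Primitivity and BWT-runs: A Short Proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Primitivity and BWT-runs: A Short Proof}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Mathematics of computing~Combinatorics on words}
\keywords{Burrows--Wheeler transform, BWT-runs, morphism, primitive word}
\hideLIPIcs
\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
Fici, Romana, Sciortino, and Urbina proved that an injective binary morphism
increases the number of equal-letter runs in the Burrows--Wheeler Transform
(BWT) by at most a constant if and only if it maps primitive words to primitive
words. Their proof relies on the structure theory of two-element codes, on
synchronization delays, and on earlier analyses of particular morphisms and
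words. We give a short proof that needs only the textbook properties of
primitive words. For sufficiency, a comparison of lexicographically least
rotations replaces the theory of codes. For necessity, a single explicit
construction works for every morphism that does not preserve primitivity.
\end{abstract}

\section{Introduction}

Morphisms, which replace each letter of a word by a fixed word, are a basic
source of repetitive texts. The injective ones correspond to uniquely decodable
codes~\cite{codes,lothaire}. The Burrows--Wheeler Transform (BWT)~\cite{BW94}
gives a way to measure repetitiveness: the number $r(w)$ of equal-letter runs in
the transform of $w$ governs the size of compressed indexes such as the
$r$-index~\cite{rindex}. It is therefore natural to ask how much $r$ can grow
when a text is encoded by a morphism.

For binary texts, the answer is due to Fici, Romana, Sciortino, and Urbina. They
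first showed that the Sturmian morphisms are the injective morphisms that leave
$r$ unchanged~\cite{FRSU23}. They then proved that an injective morphism
increases $r$ by a bounded amount exactly when it preserves
primitivity~\cite{FRSU25}. To our knowledge, theirs is the only proof of this
characterization. For sufficiency, it shows that a primitivity-preserving
morphism is either recognizable or factors through the Thue--Morse morphism.
This step and the case analysis that follows it rest on the structure of
two-element codes~\cite{LeRest,HRS23,Huang,ShyrYu}. The increase is then bounded
by means of a theorem of Restivo on synchronization~\cite{Restivo}, after the
Thue--Morse and Sturmian factors have been split off. For necessity, the proof
starts from a family of words analyzed in~\cite{Giuliani}, treats the morphisms
$(a,b^p)$, and reaches the general case by compositions that use the sufficiency
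part.

In this paper, we prove the same theorem (Theorem~\ref{th:main}) without any of
these results. The main observation is that the lexicographic order, which
already defines the BWT, also yields the one fact about codes that is needed. By
comparing least rotations, we see in a few lines that two different periodic
words can have the same image, up to a shift, only if they are $a^\omega$ and
$b^\omega$. This exception does no harm, because $a^\omega$ and $b^\omega$ are
the two extremes of the order. So the morphism never has to be classified or
decomposed. For the converse, we take any primitive word whose image is a power
and build from it a word that gains $2k$ runs, for any given $k$.

Several ingredients are borrowed. From~\cite{FRSU23,FRSU25} we keep three ideas:
a copy of $\bwt(w)$ sits inside the transform of the image, rotations can be
grouped by a prefix of fixed length, and new runs arise from rotations that
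start inside a power. Lemma~\ref{le:normal} is the standard conjugation of
morphisms (see, e.g.,~\cite{LP16}), and the resulting monotonicity appears
in~\cite{FRSU23}. The statement of Lemma~\ref{le:conj} is essentially the
periodic case of the two-element defect theorem for bi-infinite
words~\cite{KMP98,Manuch}. Our proof of it was suggested by the stacking
argument of Louder and Wilton for free groups~\cite{LW17}, which in turn builds
on work of Duncan and Howie~\cite{DH91}. The pigeonhole step in
Lemma~\ref{le:overlap} is the usual one in the study of
synchronization~\cite{codes}.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:comb} proves the
properties of morphisms that we need, and Section~\ref{sec:char} derives the
characterization. Section~\ref{sec:final} closes with two questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Basics}

Throughout, $\Sigma=\{a,b\}$ with $a<b$, and $\Gamma$ is a finite ordered
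alphabet. The empty word is $\eps$, and it counts as a proper suffix of every
non-empty word. We write $\Sigma^\omega$ for the set of right-infinite words over
$\Sigma$, and $w^\omega$ for $www\cdots$. Words are compared lexicographically.

The \emph{rotations} of $w$ are the words $yx$ with $w=xy$. A non-empty word is
\emph{primitive} if it is not a power of a shorter word. We use the following
textbook facts~\cite{lothaire}. Every non-empty word is a power of a primitive
word, and the rotations of a primitive word are primitive. A word $w$ is
primitive if and only if it has $|w|$ distinct rotations, that is, if and only if
it occurs in $ww$ only as a prefix and as a suffix.

\paragraph*{Morphisms}

We write $\mu=(u,v)$ for the morphism $\mu:\Sigma^*\to\Gamma^*$ with $\mu(a)=u$
and $\mu(b)=v$. If $\mu$ is injective, then $uv\neq vu$. In particular, $u$ and
$v$ are non-empty, and $\mu$ also acts on $\Sigma^\omega$. The morphism is
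\emph{primitivity-preserving} if $\mu(w)$ is primitive whenever $w$ is.

\paragraph*{Burrows--Wheeler transform}

For a non-empty word $w$, the word $\bwt(w)$ lists the last letters of the sorted
rotations of $w$, and $r(w)$ is its number of maximal equal-letter runs.

It is convenient to replace rotations by infinite words. The \emph{rows} of $w$
are the words $y^\omega$ with $y$ a rotation of $w$. They are the suffixes of
$w^\omega$, and also the suffixes of any one row. Hence two words that share a
row have the same rows. The \emph{label} $\lab(X)$ of a row $X=y^\omega$ is the
last letter of $y$. It depends only on $X$, and it is the unique letter $c$ such
that $cX$ is again a row of $w$.

Rows are ordered like the corresponding rotations, and equal rotations end with
the same letter. Therefore \emph{$r(w)$ is the number of runs in the sequence of
labels of the sorted rows of $w$}. Reversing the order of the alphabet reverses
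this sequence and leaves $r(w)$ unchanged.

\section{Combinatorial properties of injective binary morphisms}\label{sec:comb}

\subsection{Normal morphisms}

An injective morphism $\mu=(u,v)$ is \emph{normal} if the following hold:
\begin{description}
\item[(N1)] $u$ and $v$ end with different letters;
\item[(N2)] there are a word $\alpha$ and letters $a'<b'$ of $\Gamma$ such that,
for every $X\in\Sigma^\omega$, the word $\mu(aX)$ begins with $\alpha a'$ and the
word $\mu(bX)$ begins with $\alpha b'$.
\end{description}
Applying (N2) at the first position where two infinite words differ, we see that
a normal morphism is \emph{strictly increasing} on $\Sigma^\omega$.

Rotations affect neither $r$ nor primitivity, so the next lemma allows us to
consider normal morphisms only.

\begin{lemma}\label{le:normal}
For every injective morphism $\mu:\Sigma^*\to\Gamma^*$ there is a morphism $\mu'$
such that $\mu'(w)$ is a rotation of $\mu(w)$ for all $w$, and $\mu'$ is normal,
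possibly after the order of $\Gamma$ is reversed.
\end{lemma}

\begin{proof}
If the images of $a$ and $b$ end with the same letter, move this letter to the
front of both. This rotates the image of every word by one position and keeps
the morphism injective. It also shortens the longest common suffix of the two
distinct images of $ab$ and $ba$. So finitely many steps lead to a morphism
$\mu'$ satisfying (N1).

Now start from $\mu'$ and, in the same way, move common first letters to the
end. We reach a morphism $\nu$ such that $\nu(a)$ and $\nu(b)$ begin with
different letters $a'$ and $b'$. If $\alpha$ lists the letters moved, then
$\mu'(w)\alpha=\alpha\nu(w)$ for all $w$, and so $\mu'(X)=\alpha\nu(X)$ for all
$X\in\Sigma^\omega$. This gives (N2), once the order of $\Gamma$ is reversed if
$a'>b'$.
\end{proof}

In the rest of this section, $\mu=(u,v)$ is normal. A \emph{tail} is a proper
suffix of $u$ or of $v$, and $m=|u|+|v|-1$ is the number of tails. By (N1), no
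tail equals $u$ or $v$. Moreover, a non-empty tail is a suffix of only one of $u$
and $v$, so it determines the letter that precedes it there.

The rows of $\mu(w)$ are exactly the words $s\mu(X)$, where $X$ is a row of $w$
and $s$ is a proper suffix of $\mu(\lab(X))$. We call $(s,X)$ a \emph{parse} of
this row.

\begin{lemma}\label{le:parse}
Let $w\in\Sigma^+$.
\begin{enumerate}
\item\label{it:tail} If a row of $\mu(w)$ has a parse $(s,X)$ with $s\neq\eps$,
then its label depends only on $s$.
\item\label{it:copy} For every row $X$ of $w$, the label of $\mu(X)$ is the last
letter of $\mu(\lab(X))$. Hence two rows of $w$ have the same label if and only
if their images do.
\item\label{it:unique} If $\mu$ is primitivity-preserving, then every row of
$\mu(w)$ has exactly one parse.
\end{enumerate}
\end{lemma}

\begin{proof}
The label of $s\mu(X)$ is the letter that precedes the suffix $s$ in
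$\mu(\lab(X))$. With (N1), this gives the first two items. For the third, we may
assume that $w$ is primitive, since taking powers changes neither rows nor
parses. Then $\mu(w)$ is primitive, so the number of its rows is $|\mu(w)|$,
which is also the number of parses.
\end{proof}

\subsection{Words with conjugate images}

The following lemma takes the place of the structure theory of two-element
codes.

\begin{lemma}\label{le:conj}
Let $x,y\in\Sigma^+$ have different sets of rows, and suppose that $\mu(x)$ and
$\mu(y)$ have the same rows. Then one of $x,y$ is a power of $a$ and the other is
a power of $b$.
\end{lemma}

\begin{proof}
The least rows $X$ of $x$ and $Y$ of $y$ are different, say $X<Y$. Suppose that
$x$ is not a power of $a$. As $X<Y$, it is not a power of $b$ either. So $X$
begins with $a$, and $\lab(X)=b$, since otherwise $aX$ would be a smaller row.

We claim that every row $Y'$ of $y$ is greater than some row $X'$ of $x$ with the
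same label. If $\lab(Y')=b$, take $X'=X$. If $\lab(Y')=a$, define $X'$ by
$X=aX'$. Then $\lab(X')=a$ and $aX'<Y\leq aY'$, so $X'<Y'$.

Since $\mu$ is strictly increasing, every row $s\mu(Y')$ of $\mu(y)$ is thus
greater than a row $s\mu(X')$ of $\mu(x)$. This is impossible, because the two
words have the same least row. Hence $x$ is a power of $a$. The same argument
with greatest rows, and with $a$ and $b$ exchanged, shows that one of $x,y$ is a
power of $b$.
\end{proof}

\subsection{Long common prefixes}

We now show that different tails can lead to a long common prefix in only one
situation.

\begin{lemma}\label{le:overlap}
Let $\mu$ be primitivity-preserving, let $s\neq t$ be tails, and let
$X,Y\in\Sigma^\omega$. If $s\mu(X)$ and $t\mu(Y)$ have a common prefix of length
$m^2$, then
\[
s\mu(a^\omega)=t\mu(b^\omega)\qquad\text{or}\qquad s\mu(b^\omega)=t\mu(a^\omega).
\]
\end{lemma}

\begin{proof}
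Let $c_1\cdots c_{m^2}$ be the common prefix. Cut $s\mu(X)$ into blocks: first
$s$, then the images of the letters of $X$. Put $s_0=s$, and for
$1\leq i\leq m^2$ let $s_i$ be the tail that follows the $i$th letter within its
block. Define $t_i$ from $t\mu(Y)$ in the same way. Since no tail equals $u$ or
$v$, we have
\[
s_{i-1}=
\begin{cases}
\eps & \text{if } c_is_i\in\{u,v\},\\
c_is_i & \text{otherwise,}
\end{cases}
\]
and the same rule gives $t_{i-1}$. An equality $s_i=t_i$ would therefore
propagate back to $s=t$. So $s_i\neq t_i$, and one of these two tails is
non-empty and determines $c_i$. It follows that the pair $(s_i,t_i)$ alone
determines $(s_{i-1},t_{i-1})$. Two of the $m^2+1$ pairs coincide, and stepping
back from both we find $j\geq1$ with $(s_j,t_j)=(s,t)$.

Let $z=c_1\cdots c_j$. Then $zs=s\mu(x)$ and $zt=t\mu(y)$ for some non-empty
prefixes $x$ of $X$ and $y$ of $Y$. Here $s$ and $t$ are proper suffixes of the
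images of the last letters of $x$ and $y$, respectively. Iterating the two
equations gives
\[
z^\omega=s\mu(x^\omega)=t\mu(y^\omega).
\]
So $z^\omega$ is a row of $\mu(x)$ with parse $(s,x^\omega)$, and a row of
$\mu(y)$ with parse $(t,y^\omega)$. In particular, $\mu(x)$ and $\mu(y)$ have the
same rows. If $x$ and $y$ also had the same rows, then one row of $\mu(x)$ would
have two parses, against Lemma~\ref{le:parse}(\ref{it:unique}). By
Lemma~\ref{le:conj}, $\{x^\omega,y^\omega\}=\{a^\omega,b^\omega\}$.
\end{proof}

\begin{example}
The Thue--Morse morphism $\tau=(ab,ba)$ is normal, and
$a\tau(b^\omega)=\tau(a^\omega)=(ab)^\omega$. Rows with tail $a$ and rows with
tail $\eps$ can thus share arbitrarily long prefixes. However, they never
interleave, since $a\tau(X)\leq(ab)^\omega\leq\tau(Y)$ for all $X$ and $Y$.
\end{example}

\section{Characterization of the morphisms with bounded additive
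sensitivity}\label{sec:char}

\begin{definition}[\cite{FRSU25}]
The \emph{additive sensitivity} of an injective morphism
$\mu:\Sigma^*\to\Gamma^*$ is the function
$AS_\mu(n)=\max_{w\in\Sigma^n}\bigl(r(\mu(w))-r(w)\bigr)$. The morphism is
\emph{BWT-run preserving} if $AS_\mu(n)$ is bounded by a constant for all
$n\geq2$.
\end{definition}

We begin with the upper bound.

\begin{lemma}\label{le:upper}
Let $\mu=(u,v)$ be injective and primitivity-preserving, and let $m=|u|+|v|-1$.
Then $r(\mu(w))\leq r(w)+|\Gamma|^{m^2}+m$ for every $w\in\Sigma^+$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:normal}, we may assume that $\mu$ is normal. There are
$r(\mu(w))-1$ pairs $P<Q$ of consecutive rows of $\mu(w)$ with different labels.
For such a pair, let $(s,X)$ and $(t,Y)$ be the unique parses of $P$ and $Q$. We
count the pairs in three cases.
\begin{enumerate}
\item \emph{$s=t$.} By Lemma~\ref{le:parse}, $s=t=\eps$, and $X$ and $Y$ have
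different labels. They are consecutive rows of $w$, since a row between them
would be mapped between $P$ and $Q$. This case occurs at most $r(w)-1$ times.

\item\label{it:short} \emph{$s\neq t$, and $P$ and $Q$ differ within their first
$m^2$ letters.} The prefixes of length $m^2$ of the sorted rows form a
non-decreasing sequence, so this case occurs at most $|\Gamma|^{m^2}$ times.

\item \emph{$s\neq t$, and $P$ and $Q$ agree on their first $m^2$ letters.} We
apply Lemma~\ref{le:overlap}. Its first alternative would give
$P\geq s\mu(a^\omega)=t\mu(b^\omega)\geq Q$, so the second one holds. Every row
with tail $s$ is then at most $s\mu(b^\omega)=t\mu(a^\omega)\leq Q$, and it is
not $Q$, whose tail is $t$. Hence $P$ is the greatest row with tail $s$. This
case occurs at most $m$ times.
\end{enumerate}
Adding the three bounds proves the lemma.
\end{proof}

For the converse, we look for many pairs of consecutive rows of $w$ that have the
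same label and whose images are separated by a row with another label.

\begin{lemma}\label{le:lower}
Let $\mu$ be injective and not primitivity-preserving. For every $k\geq1$ there
is a word $w$ of length $O(k^2)$ such that $r(\mu(w))\geq r(w)+2k$.
\end{lemma}

\begin{proof}
Let $x$ be a primitive word whose image is not primitive. Exchanging $a$ and $b$
does not affect $r$, so we may assume that $x$ begins with $a$. By
Lemma~\ref{le:normal}, we may then assume that $\mu$ is normal. Write
$\mu(x)=z^p$ with $p\geq2$, and let $e\in\Sigma$ be the letter that is not the
last letter of $x$.

For $-k\leq j\leq k$, let $y_j=b^{k+1+j}a^{k-j}$. These words begin with $b$,
have length $2k+1$, and increase with $j$. Put $N=2k+3$ and
\[
w=\prod_{j=-k}^{k} e\,x^{N+k-|j|}\,y_j .
\]
Read circularly, $w$ consists of the displayed powers of $x$, all with exponent
at least $N$, and of separators $y_je$ of length $N-1$.

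We first locate the occurrences of $x^N$ in this circular word. An occurrence
cannot meet two separators, since it would then be longer than the power between
them. So at most $N-1$ of its $N$ copies of $x$ meet a separator, and some copy
lies inside a displayed power. As $x$ is primitive, this copy is aligned with the
copies of $x$ that form the power. The power is preceded by $e$ and followed by
$b$, so the occurrence cannot extend beyond it.

The rows of $w$ that begin with $x^N$ are therefore
\[
R_{h,j}=x^{N+k-h}\,y_j\cdots\qquad(|j|\leq h\leq k),
\]
where $R_{h,j}$ starts in the power that precedes $y_j$. They form an interval in
the sorted list of rows. Since $x$ begins with $a$ and each $y_j$ begins with
$b$, they are sorted by $h$ first and then by $j$. Also, $R_{h,j}$ has label $e$
when $|j|=h$. Hence, for each $1\leq h\leq k$, the rows $P=R_{h-1,h-1}$ and
$Q=R_{h,-h}$ are consecutive, and both have label $e$.

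Write $P=x^{n+1}bX$ and $Q=x^nbY$, where $n=N+k-h$, and consider the words
\[
\mu(P)=z^{pn+p}\mu(bX),\qquad Z=z^{pn+1}\mu(bX),\qquad \mu(Q)=z^{pn}\mu(bY).
\]
By (N2), $z^\omega=\mu(x^\omega)$ begins with $\alpha a'$. So any word
$z^i\mu(b\cdots)$ agrees with $z^\omega$ on the prefix $z^i\alpha$, and then has
$b'$ where $z^\omega$ has $a'$. A larger $i$ thus gives a smaller word. As
$p\geq2$, we obtain $\mu(P)<Z<\mu(Q)$. Moreover, $zZ$ is a suffix of $\mu(P)$, so
$Z$ is a row of $\mu(w)$ whose label is the last letter of $z$, that is, of
$\mu(x)$. By (N1), this differs from the last letter of $\mu(e)$, which is the
label of both $\mu(P)$ and $\mu(Q)$.

By monotonicity and Lemma~\ref{le:parse}(\ref{it:copy}), the labels of the sorted
images of the rows of $w$ form $r(w)$ runs. Inserting the $k$ rows $Z$, one for
each $h$, puts a different letter between two equal neighbors at $k$ distinct
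places, and so creates $2k$ runs. Inserting the remaining rows of $\mu(w)$ cannot
decrease the number of runs.
\end{proof}

\begin{example}
For $\mu=(aa,b)$, $x=a$, and $k=1$, the construction gives
$w=ba^5baa\cdot ba^6bba\cdot ba^5bbb$. Its rows $a^6bb\cdots$ and $a^5ba\cdots$
are consecutive and have label $b$. Their images $a^{12}bb\cdots$ and
$a^{10}ba\cdots$ are separated by the row $a^{11}bb\cdots$, which has label $a$.
\end{example}

Lemmas~\ref{le:upper} and~\ref{le:lower} together prove the characterization.

\begin{theorem}[\cite{FRSU25}]\label{th:main}
An injective morphism $\mu:\{a,b\}^*\to\Gamma^*$ is BWT-run preserving if and
only if it is primitivity-preserving.
\end{theorem}

The theorem needs only some constant in Lemma~\ref{le:upper}, but a polynomial
one takes little more work.

\begin{remark}\label{rem:poly}
In Lemma~\ref{le:upper}, the term $|\Gamma|^{m^2}$ can be replaced by $m^4$. It
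suffices to show that two pairs $P<Q\leq P'<Q'$ of Case~\ref{it:short} cannot
share both their tails $(s,t)$ and the length $\ell<m^2$ of their longest common
prefix. Suppose they do, and let $n$ be the length, possibly infinite, of the
longest common prefix of $Q$ and $P'$. The longest common prefix of $P,P'$ and
that of $Q,Q'$ are then both the prefix of $Q$ of length $\min(\ell,n)$. By (N2),
the first has the form $s\mu(x)\alpha$ and the second the form $t\mu(y)\alpha$,
so $s\mu(x)=t\mu(y)$. By (N1), we can cancel images of letters from the right,
and no tail ends with $u$ or $v$. Hence $s=t$, a contradiction.
\end{remark}

\section{Conclusions and future work}\label{sec:final}

The characterization of the binary BWT-run preserving morphisms follows from the
monotonicity of binary morphisms, one pigeonhole argument, and one explicit
family of words. The proof also quantifies both sides. A primitivity-preserving
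morphism $(u,v)$ adds at most $m^4+m$ runs, where $m=|u|+|v|-1$. Every other
injective morphism adds $\Omega(\sqrt{|w|})$ runs on infinitely many words $w$,
which is the order of growth obtained in~\cite{FRSU25}.

We have not tried to optimize the first bound, and we ask whether it can be made
linear in $m$. It would also be interesting to know what remains of the argument
on larger alphabets, where an injective morphism need not be monotone.

\end{document}
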